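\documentclass{amsart}

\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{df}[subsection]{Definition}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{rem}[subsection]{Remark}
\newtheorem{prop}[subsection]{Proposition}

\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\1{\mathbf 1}

\title{Real zero amalgamation and Newton's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sawall and Schweighofer showed that two real zero polynomials which agree on their shared variables need not have a common real zero extension. Their proof and a later one by Kummer and Sawall pass through stable polynomials and (poly)matroids. We give a short proof that needs neither. Differentiating Newton's inequality at a point of equality yields a linear condition on the cubic part of any common extension. This condition fails for two determinants of sizes $2$ and $3$, which form a counterexample with the fewest possible variables and the lowest possible degrees. It also fails for the original pair of Sawall and Schweighofer.
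\end{abstract}

\maketitle

\section{Introduction}

We begin with some notation. The letter $x$ stands for a tuple $(x_1,\ldots,x_\ell)$ of variables, while $y$, $z$ and $t$ are single variables. We write $\1$ for a vector all of whose entries are $1$, and $e_i$ for the $i$-th elementary symmetric polynomial. The homogeneous components of degree $i$ of polynomials $p$, $q$ and $r$ are written $p_i$, $q_i$ and $r_i$.

A real polynomial is \emph{real zero} if it is non-zero at the origin and has only real roots on each real line through the origin \cite{hv}. An \emph{amalgam} of $p\in\R[x,y]$ and $q\in\R[x,z]$ is a polynomial $r\in\R[x,y,z]$ such that
\[r(x,y,0)=p\qquad\text{and}\qquad r(x,0,z)=q.\]
A real zero amalgam can exist only if $p$ and $q$ are real zero and $p(x,0)=q(x,0)$. Schweighofer conjectured in \cite{sch} that these conditions suffice, even when $y$ and $z$ are tuples.

The main result of Sawall and Schweighofer \cite[Example 6.1]{ss} is that they do not. With $\ell=6$ and
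\begin{equation}\label{PQ}
\begin{aligned}
P&:=e_3(x,y)-x_1x_2x_3-x_4x_5x_6-y(x_1x_4+x_2x_5+x_3x_6),\\
Q&:=P(x,z)+zx_3x_6,
\end{aligned}
\end{equation}
they prove that $P(x+\1,y)$ and $Q(x+\1,z)$ are real zero and have no real zero amalgam of any degree. For the first claim, they use a stability criterion of Wagner and Wei \cite{ww}, a theorem on matroids with at most six elements \cite{cosw} and sums of squares found by computer. For the second, they combine G\aa rding's convexity theorem, multi-affine parts of stable polynomials, two theorems on supports of stable polynomials, delta-matroids and a matroid example of Poljak and Turz\'ik.

Kummer and Sawall \cite[Section 3]{ks} later found a pair of cubics with $\ell=2$, which refutes \cite[Conjecture 7.6]{ss}. Theirs is the simplest earlier proof we know. It relies on the half-plane property of two relaxations of the Fano matroid, G\aa rding's theorem, Br\"and\'en's theorem that homogeneous stable polynomials have M-convex support, and a computation with polymatroids. The problem is also a subject of the thesis \cite{saw}, which we have not been able to consult.

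We show by an elementary argument that already
\[(1+y)^2-x_1^2-x_2^2\qquad\text{and}\qquad(1+z)(1-x_2^2)-x_1^2\]
form a counterexample (Theorem \ref{two}). The idea is as follows. If $r$ is real zero, then $2r_2^2-3r_1r_3$ is nonnegative by Newton's inequality. It vanishes at every direction along which $r$ has degree one, so its derivative vanishes there too. The first polynomial above supplies a whole circle of such directions. The second then forces $x_2^2$ to be an affine function on this circle, which it is not. Only components of degree at most three occur, so the degree of the amalgam plays no role.

The proof is complete with Section \ref{sectwo} and uses nothing beyond Rolle's theorem and the spectral theorem. In Section \ref{secsix}, we apply the same argument to the pair \eqref{PQ} and so recover the exact statement of \cite{ss} (Theorem \ref{six}). We do not treat the positive results of \cite{ss}, its intermediate result on stable amalgams, or the extension in \cite{ks} to powers of the two polynomials.

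\section{Real zero polynomials}

\begin{df}
A polynomial $f\in\R[t]$ is \emph{real-rooted} if it is non-zero and has no root in $\C\setminus\R$. A polynomial $p\in\R[x]$ is \emph{real zero} if $p(ta)$ is real-rooted for every $a\in\R^\ell$.
\end{df}

We need two classical facts, and we include their proofs. For the second one, compare \cite[Section 2.22]{hlp}.

\begin{prop}\label{det}
If $A_0,\ldots,A_\ell$ are hermitian matrices of the same size and $A_0$ is positive definite, then $\det(A_0+x_1A_1+\ldots+x_\ell A_\ell)$ is a real zero polynomial.
\end{prop}

\begin{proof}
The polynomial is real-valued on $\R^\ell$ and thus has real coefficients. At $x=ta$ with $a\in\R^\ell$, it equals $\det(A_0)\prod_i(1+\lambda_it)$, where the $\lambda_i\in\R$ are the eigenvalues of the hermitian matrix $A_0^{-1/2}(a_1A_1+\ldots+a_\ell A_\ell)A_0^{-1/2}$.
\end{proof}

\begin{lem}[Newton]\label{newton}
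If $f=c_0+c_1t+c_2t^2+c_3t^3+\ldots\in\R[t]$ is real-rooted, then $2c_2^2\ge3c_1c_3$.
\end{lem}

\begin{proof}
We may assume $c_1\ne0$. By Rolle's theorem, $f'=c_1+2c_2t+3c_3t^2+\ldots$ is real-rooted, so $f'=c_1\prod_i(1+\mu_it)$ with $\mu_i\in\R$. Comparing coefficients gives
\[4c_2^2-6c_1c_3=c_1^2\Bigl(\Bigl(\sum_i\mu_i\Bigr)^2-2\sum_{i<j}\mu_i\mu_j\Bigr)=c_1^2\sum_i\mu_i^2\ge0.\qedhere\]
\end{proof}

\section{A necessary condition for real zero amalgamation}

\begin{prop}\label{obstruction}
Suppose that $p\in\R[x,y]$ and $q\in\R[x,z]$ have a real zero amalgam. Set
\[V:=\{a\in\R^\ell\mid\deg p(ta,t)=1\}\qquad\text{and}\qquad k:=(\partial_zq_3)(x,0)\in\R[x].\]
Then $k$ agrees on $V$ with an affine function. In particular,
\[k(a)+k(a')=k(b)+k(b')\]
for all $a,a',b,b'\in V$ with $a+a'=b+b'$.
\end{prop}

\begin{proof}
Let $r$ be a real zero amalgam. Since $r(tv)=\sum_ir_i(v)t^i$ for all $v\in\R^{\ell+2}$, Lemma \ref{newton} shows that
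\[N:=2r_2^2-3r_1r_3\]
is nonnegative on $\R^{\ell+2}$. Let $a\in V$ and put $v:=(a,1,0)$. Then $r(tv)=p(ta,t)$ has degree one, so $r_1(v)\ne0$ and $r_2(v)=r_3(v)=0$. Hence $N$ attains its minimum $0$ at $v$, and the product rule gives
\[0=(\partial_zN)(v)=-3r_1(v)\,(\partial_zr_3)(v).\]
Thus $(\partial_zr_3)(a,1,0)=0$ for all $a\in V$.

Because $r_3(x,0,z)=q_3$, the quadratic form $(\partial_zr_3)(x,y,0)$ reduces to $k$ at $y=0$. It therefore equals $k-yh$ for some linear form $h\in\R[x,y]$. We conclude that $k(a)=h(a,1)$ for all $a\in V$.
\end{proof}

\begin{rem}
The vanishing of $(\partial_zr_3)(v)$ is an infinitesimal instance of a known fact, namely that the rank of a vector with respect to a hyperbolic polynomial does not depend on the base point in the hyperbolicity cone. See \cite[Section 4]{bra}, where this is credited to Gurvits. The earlier counterexamples rest on the submodularity of rank. Here we use only directions of rank one, but we use linear relations among their squares, which a polymatroid does not record.
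\end{rem}

\section{Counterexample with two shared variables}\label{sectwo}

At $y=z=0$, the two matrices in the next proof are well-known descriptions of the unit disc by linear matrix inequalities, see for instance \cite{hkm}.

\begin{thm}\label{two}
The polynomials
\[p:=(1+y)^2-x_1^2-x_2^2\qquad\text{and}\qquad q:=(1+z)(1-x_2^2)-x_1^2\]
are real zero and satisfy $p(x,0)=q(x,0)$, but they have no real zero amalgam.
\end{thm}

\begin{proof}
We have $p(x,0)=1-x_1^2-x_2^2=q(x,0)$. Both polynomials are real zero by Proposition \ref{det}, since
\[p=\det\begin{pmatrix}1+y+x_1&x_2\\x_2&1+y-x_1\end{pmatrix}\qquad\text{and}\qquad
q=\det\begin{pmatrix}1&x_1&x_2\\x_1&1+z&0\\x_2&0&1\end{pmatrix}.\]
In the notation of Proposition \ref{obstruction}, $k=-x_2^2$. Moreover, $V$ contains every point $a$ of the unit circle, because $p(ta,t)=1+2t$ for such $a$. If there were a real zero amalgam, we would get
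\[0=k(1,0)+k(-1,0)=k(0,1)+k(0,-1)=-2.\qedhere\]
\end{proof}

\begin{rem}
This example is as small as possible, even if $y$ and $z$ may be tuples. By \cite[Theorem 3.12]{ss}, a counterexample needs at least four variables in total and one polynomial of degree at least three. Nor can either polynomial have degree at most one. Indeed, suppose after scaling that $p=1+f(x)+g(y)$ with linear forms $f$ and $g$. If $f=0$, then $pq$ is a real zero amalgam. Otherwise $q(x+g(y)a,z)$ is one, for any $a\in\R^\ell$ with $f(a)=1$.
\end{rem}

\section{Counterexample with six shared variables}\label{secsix}

Now let $\ell=6$, and let $P$ and $Q$ be as in \eqref{PQ}. We first check the real zero property. For $P$, we use the Cauchy--Binet formula and sixth roots of unity, as Choe, Oxley, Sokal and Wagner do \cite[Section 8]{cosw}. For $Q$, we average two determinants of this kind by means of a block matrix. This is a matrix version of the convexity of the set of interlacers, for which see \cite{kpv}.

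\begin{lem}\label{arerz}
The polynomials $P(x+\1,y)$ and $Q(x+\1,z)$ are real zero.
\end{lem}

\begin{proof}
Let $\zeta:=e^{\pi i/3}$ and $\eta\in\{\zeta,\bar\zeta\}$. Denote by $v_1,\ldots,v_6,w$ the columns of
\[\begin{pmatrix}1&1&1&0&0&0&1\\0&0&0&1&1&1&-1\\0&1&\zeta&0&1&\eta&0\end{pmatrix},\]
let $c_j$ be the last entry of $v_j$, and set $X_\eta:=\sum_{j=1}^6x_jv_jv_j^*$. Call $v_1,v_2,v_3$ and $v_4,v_5,v_6$ the two blocks. The $3\times3$ minors are as follows.
\begin{itemize}
\item A whole block has determinant $0$.
\item Two columns $v_i,v_j$ of one block and a column of the other block have determinant $\pm(c_i-c_j)$.
\item Any $v_i,v_j$ together with $w$ have determinant $\pm(c_i-c_j)$, as one sees by adding the first row to the second.
\end{itemize}
For $i<j$, we have $|c_i-c_j|=1$ unless $j=i+3$. Since $c_1=c_4$ and $c_2=c_5$, the Cauchy--Binet formula yields
\begin{equation}\label{cb}
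\det(X_\eta+yww^*)=P+|\zeta-\eta|^2\,yx_3x_6.
\end{equation}
Write $P=F+yG$ with $F,G\in\R[x]$. The matrices $X_\eta(\1)$ are positive semidefinite with determinant $F(\1)=18$, so they are positive definite. By \eqref{cb} for $\eta=\zeta$ and Proposition \ref{det}, $P(x+\1,y)$ is real zero.

For $Q$, recall that $\det(A+yuu^*)=\det(A)(1+yu^*A^{-1}u)$ for invertible $A$. As $|\zeta-\bar\zeta|^2=3$, equation \eqref{cb} says that, wherever $F\ne0$,
\[w^*X_\zeta^{-1}w=\frac GF\qquad\text{and}\qquad w^*X_{\bar\zeta}^{-1}w=\frac{G+3x_3x_6}F.\]
Let $u\in\R^6$ consist of $\sqrt{2/3}\,w$ followed by $\sqrt{1/3}\,w$. The same formula gives
\[\det\left(\begin{pmatrix}X_\zeta&0\\0&X_{\bar\zeta}\end{pmatrix}+zuu^*\right)
=F^2\left(1+z\,\frac{G+x_3x_6}F\right)=FQ,\]
first where $F\ne0$ and hence identically. By Proposition \ref{det}, $F(x+\1)\,Q(x+\1,z)$ is real zero, and so is its factor $Q(x+\1,z)$.
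\end{proof}

To find a circle inside $V$, we identify the variables in pairs. Kummer and Sawall use such an identification for other matroids in \cite[Section 3]{ks}.

\begin{thm}[Sawall and Schweighofer]\label{six}
The polynomials $p:=P(x+\1,y)$ and $q:=Q(x+\1,z)$ are real zero and satisfy $p(x,0)=q(x,0)$, but they have no real zero amalgam.
\end{thm}

\begin{proof}
In view of \eqref{PQ} and Lemma \ref{arerz}, only the last claim is left. For $s\in\R^3$, we read off from \eqref{PQ} that
\[P(s,s,y)=2e_2(s)\bigl(e_1(s)+2y\bigr)\qquad\text{and}\qquad Q(s,s,z)=P(s,s,z)+zs_3^2.\]
Suppose that $e_1(s)=-2$ and $e_2(s)=0$. Then $e_1(\1+ts)=3-2t$ and $e_2(\1+ts)=3-4t$, so $p(ts,ts,t)=6(3-4t)$. In the notation of Proposition \ref{obstruction}, this means $(s,s)\in V$. Since $q_3=Q$, we also have $k(s,s)=4e_2(s)+s_3^2=s_3^2$.

All four vectors in the identity
\[(-2,0,0)+\left(\tfrac23,-\tfrac43,-\tfrac43\right)=(0,0,-2)+\left(-\tfrac43,-\tfrac43,\tfrac23\right)\]
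satisfy $e_1=-2$ and $e_2=0$. If there were a real zero amalgam, Proposition \ref{obstruction} would give $0+\frac{16}9=4+\frac49$, which is false.
\end{proof}

\end{document}
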